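\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ent}{Ent}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Fluctuations in the block Potts model at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fluctuations of the magnetization in the mean-field Potts model with $q$ colors and $s$ blocks of arbitrary sizes. For every symmetric interaction matrix we prove a central limit theorem and a moderate deviation principle up to the exact critical temperature. For ferromagnetic interactions we cover all temperatures. Outside a finite set of temperatures, the fluctuations around each phase are Gaussian. At the remaining ones we find the weights of the phases and their limit laws, which are Gaussian or have a density proportional to $\exp(-ay^{2r})$ along one direction. This list cannot be shortened: for each $q\ge3$, every finite sequence of exponents $r$ is realized by the coexisting phases of some model, and $r=2$ already occurs with two blocks.
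\end{abstract}

\maketitle

\section{Introduction}

In a block spin model the particles are sorted into finitely many groups, and the coupling of two particles depends only on their groups. For spins with two values, the fluctuations of such models have been studied in \cite{FC,LS,KLSS,KT}, among others. With $q\ge3$ colors and a single block one obtains the Curie--Weiss--Potts model. It has a first order transition at the inverse temperature
\[
\zeta_q=2\,\frac{q-1}{q-2}\log(q-1)\qquad(\zeta_2:=2),
\]
and Ellis and Wang \cite{EW} showed that its fluctuations around each phase are Gaussian at every temperature. Gandolfo, Ruiz and Wouts \cite{GRW} extended the analysis to external fields.

Less is known for several blocks and $q\ge3$. Liu \cite{Liu} proved limit theorems for two blocks under a non-degeneracy assumption on the free energy. Kn\"opfel, L\"owe and Sambale \cite{KLS} found the phases for blocks of equal size and left general sizes open. Kim \cite{Kim} described the energy landscape for two blocks and three colors. Interactions of rank one arise from annealed random graphs, and for these Giardin\`a et al.\ \cite{GGHJM} studied the optimizers and the order of the transition. The work closest to ours is that of Jalowy, L\"owe and Sambale \cite{JLS}. They proved a Central Limit Theorem (CLT) when a certain norm of the interaction is below $\zeta_q$, for equal blocks with one coupling inside and one between the blocks. For general sizes and positive definite interactions with positive entries, they need this norm to be below $4(q-1)/q$. Our aim is to remove the restriction on the temperature altogether.

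Let $\{1,\dots,N\}$ be divided into blocks $S_1,\dots,S_s$ of sizes $n_k\to\infty$, with $\gamma_k^N:=n_k/N\to\gamma_k$. Given $q\ge2$, a real symmetric $s\times s$ matrix $A$ and $\beta>0$, the Gibbs measure on $\{1,\dots,q\}^N$ is
\[
\mu_N(\omega)\propto\exp\Big(\frac{\beta}{2N}\sum_{j,k=1}^sA_{jk}\sum_{i\in S_j,\,i'\in S_k}\one_{\omega_i=\omega_{i'}}\Big).
\]
The magnetization $m$ has the entries $m_{k,c}=n_k^{-1}\#\{i\in S_k:\omega_i=c\}$. It lies in $\Delta^s\subset\R^s\otimes\R^q$, where $\Delta$ is the simplex of probability vectors in $\R^q$. Put
\[
u=\tfrac1q\one_q,\qquad \bar u=\one_s\otimes u,\qquad \Pi=I_q-\tfrac1q\one_q\one_q^T,\qquad V=\R^s\otimes\one_q^\perp,
\]
\[
\mathcal S=\diag(n_k),\qquad \Gamma=\diag(\gamma_k),\qquad B=\Gamma^{1/2}A\Gamma^{1/2},
\]
and let $\lambda$ be the largest eigenvalue of $B$. Matrices of size $s\times s$ act on the first factor of $\R^s\otimes\R^q$. Inequalities between vectors, strict or not, are meant in every coordinate.

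With $\Ent(p)=\sum_cp_c\log(qp_c)$, the free energy is $F=F_\beta=D-\beta Q$, where
\[
D(x)=\sum_k\gamma_k\Ent(x_k),\qquad Q(x)=\frac12\sum_{j,k}\gamma_j\gamma_kA_{jk}\langle x_j-u,x_k-u\rangle .
\]
We call the global minimizers of $F$ on $\Delta^s$ \emph{phases}. Since $F(\bar u)=0$, the point $\bar u$ is a phase exactly when $\beta$ is at most
\[
\beta_c:=\sup\{\beta\ge0: F_\beta\ge0\text{ on }\Delta^s\}.
\]
Where the rounding of the block sizes matters, we shall assume
\begin{equation}\label{R}
\gamma>0,\quad\text{and the numbers }\delta_k:=n_k-N\gamma_k\text{ are bounded in }N.\tag{R}
\end{equation}
Our first result identifies the range of validity of the CLT.

\begin{thm}\label{thm:high}
Let $A$ be any symmetric matrix, let $\gamma$ be any probability vector, and put $X=\sqrt{\mathcal S}(m-\bar u)$.
\begin{enumerate}
\item If $\lambda\le0$, then $\beta_c=\infty$. Otherwise $\zeta_q/\lambda\le\beta_c\le q/\lambda$.
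\item If $\beta<\beta_c$, then
\[
X\Rightarrow\mathcal N\big(0,(qI_s-\beta B)^{-1}\otimes\Pi\big).
\]
Moreover, if $a_N\to\infty$ and $a_N^2=o(\min_kn_k)$, then $X/a_N$ satisfies a large deviation principle on $V$ with speed $a_N^2$ and good rate function $\frac12\langle z,(qI_s-\beta B)z\rangle$.
\item If $\beta>\beta_c$, or if $\beta=\beta_c$ and \eqref{R} holds, then $X$ is not tight.
\end{enumerate}
\end{thm}

\begin{rem}
The interaction matrix of \cite{JLS} is our $\beta A$, and the norm used there is $\beta\lambda$. Thus Theorem \ref{thm:high} contains \cite[Theorems 1, 2 and 6]{JLS}. In particular, the CLT holds whenever $\beta\lambda<\zeta_q$, which closes the gap discussed in \cite[Remark 3]{JLS}. Note that $\zeta_q\sim2\log q$, whereas $4(q-1)/q<4$. We need no condition on the signs of the entries or eigenvalues of $A$, and blocks of size $o(N)$ are allowed.
\end{rem}

To go beyond $\beta_c$, call the model \emph{ferromagnetic} if $\gamma>0$, the matrix $A\ne0$ has nonnegative entries, and the graph with edges $\{j,k\}$, $A_{jk}>0$, is connected. This includes all models of \cite{JLS}. For $t\in\R^s$ and a color $c$ put $x(t,c)=\bar u+t\otimes(e_c-u)$. A direct calculation gives $F(x(t,c))=\frac{q-1}{q}f(t)$, where
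\[
f(t)=f_\beta(t)=\sum_k\gamma_kJ(t_k)-\frac\beta2\sum_{j,k}\gamma_j\gamma_kA_{jk}t_jt_k,
\]
\[
J(y)=\frac{1+(q-1)y}{q-1}\log(1+(q-1)y)+(1-y)\log(1-y),\qquad \ell(y):=J'(y)=\log\frac{1+(q-1)y}{1-y}.
\]
By minimizers of $f$ we mean global minimizers on $[0,1]^s$. The critical points of $f$ are the solutions of
\begin{equation}\label{MF}
\ell(t_k)=\beta(A\Gamma t)_k,\qquad k=1,\dots,s.
\end{equation}
Following Ellis and Newman \cite{EN}, the \emph{type} of a minimizer $t$ of a function $f$ is the least integer $r\ge1$ such that $f(t')-f(t)\ge C^{-1}|t'-t|^{2r}$ for some $C>0$ and all $t'$ near $t$. Let $E$ be the set of those $\beta>0$ for which $f$ has several minimizers, or a minimizer that is not of type $1$.

\begin{thm}\label{thm:phases}
Let the model be ferromagnetic.
\begin{enumerate}
\item For every $\beta$, the minimizers of $f$ form a finite chain $t^{(1)}<\dots<t^{(n)}$, and each has finite type. The phases are exactly the points $x(t^{(i)},c)$.
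\item The set $E$ is finite, $\min E=\beta_c$, and $\max E\le\zeta_q/\min_k(A\gamma)_k$.
\item Let $q\ge3$. Then $\beta_c<q/\lambda$, and the transition is of first order: at $\beta_c$ the minimizer $0$ has type $1$ and coexists with a positive minimizer. We have $\beta_c=\zeta_q/\lambda$ if and only if $A\gamma$ is a constant vector. The supremum of $\beta_c\lambda$ over all $s$, all $\gamma>0$ and all positive definite $A$ with positive entries equals $q$.
\item Let $q=2$. Then $E=\{2/\lambda\}$, and at $\beta=2/\lambda$ the only minimizer is $0$, of type $2$.
\end{enumerate}
\end{thm}

Hence both bounds in Theorem \ref{thm:high}(1) are optimal. If $A$ has ones on the diagonal and $\alpha\in(0,1)$ elsewhere, then $A\gamma$ is constant only for equal blocks. For unequal blocks and $q\ge3$, the CLT therefore persists strictly beyond $\beta\lambda=\zeta_q$.

To describe the fluctuations, let $\varepsilon_c=(e_c-u)/|e_c-u|$ and $P_c=\varepsilon_c\varepsilon_c^T$, and define
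\[
L(t)=\diag(\ell'(t_k))-\beta B,\qquad L_\perp(t)=\diag\Big(\frac q{1-t_k}\Big)-\beta B,
\]
\[
H=L(t)\otimes P_c+L_\perp(t)\otimes(\Pi-P_c),\qquad \Sigma(t,c)=L(t)^{-1}\otimes P_c+L_\perp(t)^{-1}\otimes(\Pi-P_c).
\]
We will see that $L(t)$ and $L_\perp(t)$ are positive definite at minimizers of type $1$. In the next two theorems, $\epsilon>0$ is fixed and sufficiently small.

\begin{thm}\label{thm:low}
Let the model be ferromagnetic, let $\beta>\beta_c$ with $\beta\notin E$, and let $t$ be the minimizer of $f$. For large $N$, equation \eqref{MF} with $\gamma^N$ in place of $\gamma$ has a unique solution $t^N$ near $t$, and $t^N-t=O(|\gamma^N-\gamma|)$. For each color $c$, the event $|m-x(t,c)|<\epsilon$ has probability tending to $1/q$, and conditionally on it
\[
\sqrt{\mathcal S}\big(m-x(t^N,c)\big)\Rightarrow\mathcal N(0,\Sigma(t,c)).
\]
\end{thm}

It remains to treat $\beta\in E$. Consider a phase $x^*=x(t,c)$, where $t$ has type $r$; the phase $\bar u$ is counted once, with $c=1$. Let $v>0$ be the unit eigenvector for the smallest eigenvalue of $L(t)$. Let $H'$ be the restriction of $H$ to the orthogonal complement $V'$ of $v\otimes\varepsilon_c$ in $V$. By Proposition \ref{prop:normal} below, $H'$ is positive definite, and there is an $a>0$ with
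\[
\min\big\{F(x)-F(x^*):x\text{ near }x^*,\ \langle\Gamma^{1/2}(x-x^*),v\otimes\varepsilon_c\rangle=\eta\big\}=a\eta^{2r}+O(|\eta|^{2r+1}).
\]

\begin{thm}\label{thm:exc}
Let the model be ferromagnetic, assume \eqref{R}, and let $\beta>0$ be arbitrary. For a phase $x^*$ put
\[
W_N(x^*)=N^{-1/(2r)}\,\frac{\int_\R e^{-ay^{2r}}dy}{\sqrt{\det H'}}\,\prod_{k=1}^s\prod_{c'=1}^q\big(qx^*_{k,c'}\big)^{-1/2-\delta_k/q}.
\]
Then $\mu_N(|m-x^*|<\epsilon)=(1+o(1))\,W_N(x^*)/\sum_xW_N(x)$, where the sum runs over all phases. Conditionally on $|m-x^*|<\epsilon$,
\begin{align*}
\sqrt{\mathcal S}(m-x^*)&\Rightarrow\mathcal N(0,\Sigma(t,c))&&\text{if }r=1,\\
N^{1/(2r)}(m-x^*)&\Rightarrow Y\,(\Gamma^{-1/2}v)\otimes\varepsilon_c&&\text{if }r\ge2,
\end{align*}
where $Y$ has a density proportional to $e^{-ay^{2r}}$ on $\R$.
\end{thm}

As in the one-dimensional theory of \cite{ENR}, only the phases of maximal type keep a positive weight. In view of \cite{EW} one might expect that for $q\ge3$ there is a single transition and that all phases have type $1$. This is false, and in fact Theorem \ref{thm:phases} lists every restriction on the sequence of types.

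\begin{thm}\label{thm:types}
Let $q\ge3$, and let $r_1,\dots,r_n$ be any positive integers, $n\geq1$. There are $s$, $\gamma>0$ and a positive definite matrix $A$ with positive entries such that, at $\beta=1$, the nonzero minimizers of $f$ are $t^{(1)}<\dots<t^{(n)}$, with types $r_1,\dots,r_n$. One may also prescribe whether or not $0$ is a minimizer.
\end{thm}

Non-Gaussian limits occur even in the basic model with two blocks.

\begin{prop}\label{prop:two}
Let $q\ge3$, and let $\gamma=(1-\epsilon,\epsilon)$ with $\epsilon>0$ small. There are $\alpha\in(0,1)$ and $\beta>\beta_c$ such that, for $A=\left(\begin{smallmatrix}1&\alpha\\ \alpha&1\end{smallmatrix}\right)$, the function $f$ has a unique minimizer, and it is of type $2$. In particular $|E|\ge2$, and under \eqref{R} the magnetization fluctuates on the scale $N^{-1/4}$.
\end{prop}

\begin{rem}
The case $q=2$ is included for completeness; compare \cite{FC,KLSS,KT}. If $A$ has negative entries and $\beta\ge\beta_c$, we prove only Theorem \ref{thm:high}(3). The proof of Theorem \ref{thm:types} gives no bound on $s$.
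\end{rem}

The proofs in \cite{EW,JLS} use the Hubbard--Stratonovich transform, which requires $A$ to be positive definite. Like \cite{GRW}, we work with the law of $m$ directly. Let $P$ be the uniform measure on $\{1,\dots,q\}^N$. Define $D_N,Q_N,F_N,B_N$ with $\gamma^N$ in place of $\gamma$, and put $Z_N=\E_Pe^{\beta NQ_N(m)}$.

\begin{lem}\label{lem:law}
We have $d\mu_N/dP=e^{\beta NQ_N(m)}/Z_N$ and $NQ_N(m)=\frac12\langle X,B_NX\rangle$. Each of the at most $(N+1)^{sq}$ possible values $x$ of $m$ satisfies
\begin{equation}\label{rough}
(N+1)^{-sq}e^{-NF_N(x)}\le Z_N\,\mu_N(m=x)\le e^{-NF_N(x)}.
\end{equation}
Uniformly on compact subsets of the relative interior of $\Delta^s$,
\begin{equation}\label{stirling}
Z_N\,\mu_N(m=x)=(1+o(1))\prod_k(2\pi n_k)^{-(q-1)/2}\prod_{k,c}x_{k,c}^{-1/2}\,e^{-NF_N(x)}.
\end{equation}
Finally, $\sup_N\E_Pe^{\theta ND_N(m)}<\infty$ for every $\theta<1$.
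\end{lem}

Section \ref{sec:entropy} collects properties of the entropy of one block, proves Lemma \ref{lem:law}, and provides the approximation result behind Theorem \ref{thm:types}. In Section \ref{sec:min} we locate the minimizers of $F$. The main point there is that the Perron--Frobenius theorem leaves at most one degenerate direction at each of them. The results stated above are proved in Section \ref{sec:proofs}.

\section{Some facts on the entropy}\label{sec:entropy}

Put $t_*=(q-2)/(q-1)$. On $(-\frac1{q-1},1)$ we have
\[
\ell'(y)=\frac{q-1}{1+(q-1)y}+\frac1{1-y}=\frac q{(1+(q-1)y)(1-y)} .
\]
This function is strictly convex and symmetric about $t_*/2$, where it attains its minimum $4(q-1)/q$. Moreover $\ell'(0)=\ell'(t_*)=q$, $\ell''(0)=-q(q-2)$ and $\ell(t_*)=\zeta_qt_*$. The following facts are classical.

\begin{lem}\label{lem:one}
\begin{enumerate}
\item $J(y)\ge\zeta_qy^2/2$ on $[0,1]$, with equality only at $0$ and $t_*$.
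\item $y\ell'(y)>\ell(y)$ for all positive $y\in[t_*,1)$.
\item $\Ent(p)\ge\frac{\zeta_q}2|p-u|^2\ge|p-u|^2$ for all $p\in\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $q=2$, parts (1) and (2) follow from the strict convexity of $\ell$ on $[0,1)$. Let $q\ge3$. The function $\ell(y)-\zeta_qy$ vanishes at $0$ and $t_*$. It is odd about $t_*/2$, strictly concave to the left of this point and strictly convex to the right. So its signs on $(0,t_*/2)$, $(t_*/2,t_*)$ and $(t_*,1)$ are $+,-,+$, and its integral over $[0,t_*]$ is zero. This gives (1).

Since $\zeta_q$ is the mean of $\ell'$ over $[0,t_*]$, we have $2<\zeta_q<q$. The function $y\ell'(y)-\ell(y)$ equals $t_*(q-\zeta_q)>0$ at $t_*$, and beyond $t_*$ its derivative $y\ell''(y)$ is positive. This gives (2).

Part (3) says that $u$ is a phase of the one-block model at $\beta=\zeta_q$; see \cite[Theorem 2.1]{EW}. It also follows from (1) and Lemma \ref{lem:shape} with $s=1$.
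\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:law}]
The exponent in the definition of $\mu_N$ equals $\beta NQ_N(m)$ plus a constant, because $\langle m_j,m_k\rangle=\langle m_j-u,m_k-u\rangle+1/q$. Under $P$ the blocks are independent and multinomial. Hence \eqref{rough} is the usual bound for type classes \cite[Lemma 2.1.9]{DZ}, and \eqref{stirling} is Stirling's formula.

For the last claim it suffices to consider one block, of size $n$. By \eqref{stirling} and Lemma \ref{lem:one}(3), the values $x$ in a small fixed ball around $u$ contribute at most
\[
Cn^{-(q-1)/2}\sum_xe^{-(1-\theta)n|x-u|^2},
\]
which is bounded in $n$. By \eqref{rough}, the other values contribute an exponentially small amount. A sharper bound is given in \cite{Agr}.
\end{proof}

The rest of this section is needed only for Theorem \ref{thm:types}. Let $q\ge3$. Since $\ell'>1$, the function $y\mapsto\ell(y)-y$ has an increasing analytic inverse $g:\R\to(-\frac1{q-1},1)$. It satisfies $g(0)=0$, $g'(0)=1/(q-1)$ and $g''(0)>0$. The identities $1-g(y)=q/(e^{y+g(y)}+q-1)$ and $g'=1/(\ell'(g)-1)$ show that $1-g$ and all its derivatives decay exponentially at $+\infty$. Put
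\[
K(\tau)=e^{-\tau}g(e^\tau)-\frac1{q-1},\qquad K_\sigma=K(\cdot+\sigma).
\]
Then $K(\tau)\sim\frac12g''(0)e^\tau$ as $\tau\to-\infty$, and $K(+\infty)=-1/(q-1)$. We also have $|K(\tau)|\le Ce^\tau$, and $|K^{(j)}(\tau)|\le C_je^{-|\tau|}$ for $j\ge1$.

With $y=g(e^\tau)$, the sign of $K(\tau)$ is that of $qy-\ell(y)$. The latter function has a double zero at $0$, is first strictly convex and then strictly concave, and tends to $-\infty$ at $1$. So $K$ changes sign exactly once, from $+$ to $-$. The integral $\int_\R e^{-\vartheta\sigma}K(\sigma)d\sigma$ is continuous in $\vartheta\in(0,1)$. It tends to $-\infty$ as $\vartheta\to0$ and to $+\infty$ as $\vartheta\to1$. We can therefore fix $\vartheta\in(0,1)$ such that
\begin{equation}\label{null}
\int_\R e^{-\vartheta\sigma}K(\sigma)\,d\sigma=0,\qquad\text{and then}\qquad\int_{-\infty}^\tau e^{-\vartheta\sigma}K(\sigma)\,d\sigma>0\quad\text{for all }\tau\in\R.
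\end{equation}
A borderline power law of this kind also appears in \cite{GGHJM}, where it separates transitions of first and second order.

Fix an integer $p\ge1$ and $T\in\R$. Let $\mathcal X$ be the Banach space, with the $C^p$ norm, of those $\psi\in C^p(\R)$ that have finite limits at $\pm\infty$ and whose derivatives of orders $1,\dots,p$ vanish at $\pm\infty$. Consider the convex cones
\[
\mathcal C=\Big\{w_0-\sum_{k=1}^sw_kK_{\sigma_k}:s\ge0,\ w_0,\sigma_k\in\R,\ w_1,\dots,w_s>0\Big\},
\]
\[
\mathcal P=\{\pi\in\mathcal X:\pi\ge0,\ \pi=0\text{ on }(-\infty,T]\}.
\]

\begin{lem}\label{lem:dense}
The cone $\mathcal C-\mathcal P$ is dense in $\mathcal X$. Its intersection with any closed affine subspace of finite codimension is dense in that subspace.
\end{lem}

\begin{proof}
Let $\Lambda\in\mathcal X^*$ be nonnegative on $\mathcal C-\mathcal P$. By the Hahn--Banach theorem, density follows once we show $\Lambda=0$. We know that $\Lambda(1)=0$, that $\Lambda(K_\sigma)\le0$, and that $\Lambda\le0$ on $\mathcal P$. The map $\sigma\mapsto K_\sigma$ is bounded and differentiable in $\mathcal X$, so we may define
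\[
R_l=-\int_{-l}^\infty e^{-\vartheta\sigma}K_\sigma\,d\sigma\in\mathcal X.
\]
By \eqref{null}, $R_l(\tau)=\int_{-\infty}^{-l}e^{-\vartheta\sigma}K(\tau+\sigma)\,d\sigma$, and this is positive. The same formula gives $|R_l^{(j)}(\tau)|\le Ce^{\tau-(1-\vartheta)l}$ for $0\le j\le p$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,T]$ and $\chi=1$ on $[T+1,\infty)$. Then $\chi R_l\in\mathcal P$, and $(1-\chi)R_l\to0$ in $\mathcal X$ as $l\to\infty$. Hence
\[
\int_{-l}^\infty e^{-\vartheta\sigma}|\Lambda(K_\sigma)|\,d\sigma=\Lambda(R_l)\le\Lambda((1-\chi)R_l)\longrightarrow0 .
\]
So $\Lambda(K_\sigma)=0$ for all $\sigma$, and by differentiation $\Lambda(K'_\sigma)=0$.

We now argue as in Wiener's Tauberian theorem. On the subspace $\mathcal X_0$ of functions vanishing at $\pm\infty$, we have $\Lambda(\psi)=\sum_{j=0}^p\int\psi^{(j)}d\nu_j$ with finite signed measures $\nu_j$. Taking the Fourier transform of $\sigma\mapsto\Lambda(K'_\sigma)$ gives
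\[
\widehat{K'}(\xi)\,\sum_{j=0}^p(i\xi)^j\int e^{i\xi\tau}d\nu_j(\tau)=0\qquad\text{for all }\xi\in\R .
\]
The first factor is analytic and not identically zero, and the second is continuous. So the second factor vanishes identically. Thus $\Lambda$ vanishes on Schwartz functions, and hence on $\mathcal X_0$. Since $\mathcal X_0$, $1$ and $K$ span $\mathcal X$, we obtain $\Lambda=0$.

For the second claim, write the subspace as $\{\psi:\Theta\psi=\Theta\psi_0\}$, where $\psi_0$ is any of its points and $\Theta:\mathcal X\to\R^d$ is continuous, linear and onto. Choose $d+1$ points close to $\psi_0$ whose images span a simplex with $\Theta\psi_0$ in its interior. This property survives when the points are replaced by sufficiently close elements of $\mathcal C-\mathcal P$. A convex combination of these elements then lies in the subspace and is close to $\psi_0$.
\end{proof}

\section{Locating the minimizers of $F$}\label{sec:min}

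We begin with the critical temperature.

\begin{lem}\label{lem:betac}
Theorem \ref{thm:high}(1) holds. If $\lambda>0$, $\gamma>0$ and $\beta_c<q/\lambda$, then at $\beta=\beta_c$ there is a phase other than $\bar u$. For ferromagnetic models with $q\ge3$ we do have $\beta_c<q/\lambda$.
\end{lem}

\begin{proof}
With $y=\Gamma^{1/2}(x-\bar u)$ we have $Q(x)=\frac12\langle y,By\rangle\le\frac\lambda2|y|^2$. Lemma \ref{lem:one}(3) gives $D(x)\ge\frac{\zeta_q}2|y|^2$. This proves the claim for $\lambda\le0$ and the lower bound on $\beta_c$. The expansion $D(x)=(\frac q2+o(1))|y|^2$ as $x\to\bar u$, applied along a top eigenvector of $B$, proves the upper bound.

Now let $\beta_c<\beta_1<q/\lambda$. By the same expansion, $\bar u$ has a neighborhood on which $F_\beta\ge0$ for all $\beta\le\beta_1$. For $\beta\in(\beta_c,\beta_1)$ there is a point with $F_\beta<0$, and it lies outside this neighborhood. Any limit of such points as $\beta\downarrow\beta_c$ is a phase at $\beta_c$ different from $\bar u$.

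In the ferromagnetic case $B$ has a positive top eigenvector $w$. For $t=\eta\Gamma^{-1/2}w$ and $\beta=q/\lambda$ we get
\[
f(t)=-\frac{q(q-2)}6\sum_k\gamma_kt_k^3+O(\eta^4).
\]
This is negative for small $\eta>0$ if $q\ge3$, so $\beta_c<q/\lambda$.
\end{proof}

If $\gamma>0$, all phases lie in the relative interior of $\Delta^s$, since $y\log y$ has slope $-\infty$ at $0$. They therefore satisfy
\begin{equation}\label{crit}
\log x_{k,c}-\log x_{k,c'}=\beta\sum_jA_{kj}\gamma_j(x_{j,c}-x_{j,c'})\qquad\text{for all }k,c,c'.
\end{equation}

For the rest of this section the model is ferromagnetic. For $p\in(0,\infty)^s$ let $\nu(p)$ be the smallest eigenvalue of
\[
M(p)=\diag(1/p_k)-\beta B.
\]
By the Perron--Frobenius theorem, $\nu(p)$ is simple and has a positive eigenvector, and no other eigenvalue has one. Clearly $\nu(p)>\nu(p')$ if $p<p'$. Both $L(t)$ and $L_\perp(t)$ are of the form $M(p)$.

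For positive definite $A$ with positive entries, the form of the phases in the next lemma was found in \cite[Section 3]{JLS}, building on \cite{KLS}. We follow the same steps. The eigenvalue $\nu$ allows us to drop those assumptions, and it also yields the positivity of $L_\perp$.

\begin{lem}\label{lem:shape}
The phases are exactly the points $x(t,c)$ with $t$ a minimizer of $f$. Every minimizer solves \eqref{MF}, and is either $0$ or belongs to $(0,1)^s$. In the second case $L_\perp(t)$ is positive definite.
\end{lem}

\begin{proof}
Let $x$ be a phase. Sorting every row $x_k$ in decreasing order preserves $D$. By the rearrangement inequality it does not decrease any $\langle x_j,x_k\rangle$. So the sorted point $\tilde x$ is a phase as well, and $\langle x_j,x_k\rangle=\langle\tilde x_j,\tilde x_k\rangle$ whenever $A_{jk}>0$.

Let $x^+\ge x^-$ be two columns of $\tilde x$, and put $w=x^+-x^-$. If $w_k=0$, then \eqref{crit} gives $w_j=0$ for all $j$ with $A_{kj}>0$. By connectedness, either $w=0$ or $w>0$. In the second case consider the logarithmic means
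\[
p_k=\frac{x^+_k-x^-_k}{\log x^+_k-\log x^-_k}\in(x_k^-,x_k^+).
\]
Equation \eqref{crit} reads $M(p)\Gamma^{1/2}w=0$. Hence $\nu(p)=0$, and so
\begin{equation}\label{nu}
\nu(x^+)<0<\nu(x^-).
\end{equation}
Of three distinct columns, the middle one would have to satisfy both inequalities in \eqref{nu}. So $\tilde x$ has at most two distinct columns.

Suppose there are two, and that the larger one $x^+$ occurs for both colors $1$ and $2$. The second derivative of $F$ in the direction $(\Gamma^{-1/2}z)\otimes(e_1-e_2)$ is then $2\langle z,M(x^+)z\rangle$. By \eqref{nu} this is negative for some $z$, which is impossible at a minimizer.

Hence either $\tilde x=\bar u$, or $\tilde x=x(t,1)$ with $t=w\in(0,1)^s$. In the latter case \eqref{crit} becomes \eqref{MF}, and $L_\perp(t)=M(x^-)$ is positive definite by \eqref{nu}. Moreover $x_k=u+t_k(e_{c_k}-u)$ for some colors $c_k$. The equality of the scalar products forces $c_j=c_k$ whenever $A_{jk}>0$, so all $c_k$ agree. Since $F(x(t,c))=\frac{q-1}qf(t)$, the lemma follows.
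\end{proof}

The next lemma is a version of the monotonicity argument of Topkis \cite{Top}.

\begin{lem}\label{lem:order}
Let $t$ minimize $f_\beta$ and let $t'$ minimize $f_{\beta'}$. If $\beta<\beta'$, then $t\le t'$. If $\beta=\beta'$, then $t=t'$, $t<t'$ or $t>t'$.
\end{lem}

\begin{proof}
Let $\beta\le\beta'$, and put $R(t)=\frac12\sum_{j,k}\gamma_j\gamma_kA_{jk}t_jt_k$. Then
\begin{multline*}
f_\beta(t)+f_{\beta'}(t')-f_\beta(t\wedge t')-f_{\beta'}(t\vee t')\\
=\beta\big[R(t\wedge t')+R(t\vee t')-R(t)-R(t')\big]+(\beta'-\beta)\big[R(t\vee t')-R(t')\big].
\end{multline*}
The left side is at most $0$. Both brackets are nonnegative, because $A$ has nonnegative entries. So both sides vanish, and $t\wedge t'$ minimizes $f_\beta$.

If $\beta<\beta'$, we get $R(t\vee t')=R(t')$. For $t'>0$ this forces $t\le t'$, since $R$ is strictly increasing in each coordinate on $(0,\infty)^s$. For $t'=0$ it gives $R(t)=0$, and so $t=0$ by Lemma \ref{lem:shape}.

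If $\beta=\beta'$, then $t\wedge t'\le t$ are two solutions of \eqref{MF}. If they agree in one coordinate, they agree in the neighboring ones, and hence in all. Thus $t\le t'$ or $t'<t$. Exchanging $t$ and $t'$ completes the proof.
\end{proof}

We shall use the following consequence of the implicit function theorem and Taylor's formula. Let $\Psi(\eta,z)$ be analytic with a local minimum at the origin, and let $H'=\partial_z^2\Psi(0)$ be positive definite. For small $\eta$, the function $\Psi(\eta,\cdot)$ has a unique minimizer $z_*(\eta)$ near $0$, which is analytic in $\eta$. With $U(\eta)=\Psi(\eta,z_*(\eta))$ and $w=z-z_*(\eta)$,
\begin{equation}\label{split}
\Psi(\eta,z)=U(\eta)+\tfrac12\langle w,H'w\rangle\big(1+O(|\eta|+|w|)\big).
\end{equation}
In particular, the minima of $\Psi$ and $U$ have the same type.

\begin{prop}\label{prop:normal}
The function $f$ has finitely many minimizers, and each has a finite type $r$. We have $r=1$ if and only if $L(t)$ is positive definite. Near a phase $x^*=x(t,c)$, write
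\[
\Gamma^{1/2}(x-x^*)=\eta\,v\otimes\varepsilon_c+z,\qquad \eta\in\R,\ z\in V'.
\]
Then $H'$ is positive definite, and $\Psi=F-F(x^*)$ satisfies \eqref{split} with $z_*(\eta)=O(\eta^2)$ and $U(\eta)=a\eta^{2r}+O(|\eta|^{2r+1})$ for some $a>0$.
\end{prop}

\begin{proof}
The Hessian of $\Ent$ at $x^*_k$, restricted to $\one_q^\perp$, is
\[
\Pi\diag\big((1/x^*_{k,c'})_{c'}\big)\Pi=\ell'(t_k)P_c+\frac q{1-t_k}(\Pi-P_c).
\]
So in the variable $\Gamma^{1/2}(x-x^*)\in V$, the Hessian of $F$ is $H$. In particular $L(t)$ is positive semidefinite. Its smallest eigenvalue is simple, so it is positive definite on $v^\perp$.

If $q=2$, then $\Pi-P_c=0$. If $q\ge3$, then $L_\perp(t)$ is positive definite: for $t\ne0$ by Lemma \ref{lem:shape}, and for $t=0$ because then $\beta\le\beta_c<q/\lambda$. Hence $H'$ is positive definite, and \eqref{split} applies. Since $v\otimes\varepsilon_c$ is an eigenvector of $H$, we have $z_*(\eta)=O(\eta^2)$, and $U''(0)$ is the smallest eigenvalue of $L(t)$.

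The function $F$ is invariant under the permutations of the colors that fix $c$. By uniqueness, so is $z_*(\eta)$, which therefore lies in $\R^s\otimes\varepsilon_c$. Thus the curve $w=0$ consists of points $x(t(\eta),c)$ with
\[
t(\eta)=t+\sqrt{q/(q-1)}\;\eta\,\Gamma^{-1/2}v+O(\eta^2).
\]
It follows from \eqref{split} that the minima of $f$, $F$ and $U$ have the same type.

It remains to exclude $U\equiv0$. Let $\mathcal M$ be the compact set of non-isolated minimizers of $f$. If $t\in\mathcal M$, the zeros of $U$ accumulate at $0$, so $U\equiv0$. Conversely, if $U\equiv0$ at a minimizer $t$, then for small $\eta>0$ the point $t(\eta)$ belongs to $\mathcal M$, and $t(\eta)>t$. So $\sum_kt_k$ has no maximum on $\mathcal M$, and $\mathcal M$ must be empty. Hence there are finitely many minimizers, and at each of them the nonnegative analytic function $U$ has a zero of finite even order.
\end{proof}

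\begin{lem}\label{lem:large}
The function $f$ has at most one minimizer $t>0$ with $t\ge t_*\one_s$, and it is of type $1$. If $\beta\min_k(A\gamma)_k>\zeta_q$, then every minimizer satisfies $t\ge t_*\one_s$.
\end{lem}

\begin{proof}
Let $t<t'$ be two such minimizers, and let $k$ maximize $t'_k/t_k$. By \eqref{MF},
\[
\frac{\ell(t'_k)}{t'_k}=\beta\frac{(A\Gamma t')_k}{t_k'}\le\beta\frac{(A\Gamma t)_k}{t_k}=\frac{\ell(t_k)}{t_k}.
\]
This contradicts Lemma \ref{lem:one}(2), which says that $\ell(y)/y$ is strictly increasing beyond $t_*$. Next, the vector $L(t)\Gamma^{1/2}t$ has the positive entries $\sqrt{\gamma_k}\,(t_k\ell'(t_k)-\ell(t_k))$. Its scalar product with $v$ shows that the smallest eigenvalue of $L(t)$ is positive.

For the last claim, put $d_k=\beta(A\gamma)_k>\zeta_q$ and write
\[
f(t)=\sum_k\gamma_k\Big(J(t_k)-\frac{d_k}2t_k^2\Big)+\frac\beta4\sum_{j,k}\gamma_j\gamma_kA_{jk}(t_j-t_k)^2 .
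\]
Replacing $t$ by $t\vee t_*\one_s$ does not increase the second sum. If some $t_k<t_*$, it strictly decreases the first, since by Lemma \ref{lem:one}(1)
\[
J(t_k)-\frac{d_k}2t_k^2\ge\frac{\zeta_q-d_k}2\,t_k^2>\frac{\zeta_q-d_k}2\,t_*^2=J(t_*)-\frac{d_k}2t_*^2 .\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Part (1) is contained in Lemma \ref{lem:betac}.

(2) Choose $\beta'\in(\beta,\beta_c)$, so that $\beta'Q\le D$. We have $\gamma_k\le(1+o(1))\gamma_k^N$ and
\[
|\gamma_j^N\gamma_k^N-\gamma_j\gamma_k|=o\Big(\sqrt{\gamma_j^N\gamma_k^N}\Big),
\]
also when some $\gamma_k$ vanish. Together with Lemma \ref{lem:one}(3), this gives $D\le(1+o(1))D_N$ and $|Q_N-Q|\le o(1)D_N$, uniformly on $\Delta^s$. Hence there is a $\theta<1$ such that
\begin{equation}\label{dom}
\beta Q_N\le\theta D_N\quad\text{on }\Delta^s\text{, for all large }N.
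\end{equation}
By Lemma \ref{lem:law}, the variables $e^{\beta NQ_N(m)}=e^{\frac\beta2\langle X,B_NX\rangle}$ are therefore bounded in $L^p(P)$ for some $p>1$, and so they are uniformly integrable. Under $P$, the classical CLT shows that $X$ converges in law to a vector $G$ with density proportional to $e^{-q|z|^2/2}$ on $V$. Consequently
\[
\E_P\big[\varphi(X)e^{\beta NQ_N(m)}\big]\longrightarrow\E\big[\varphi(G)e^{\frac\beta2\langle G,BG\rangle}\big]
\]
for every bounded continuous $\varphi$. In particular, $Z_N$ has a finite positive limit. Under $\mu_N$, the limit law of $X$ has a density proportional to $e^{-\frac12\langle z,(qI_s-\beta B)z\rangle}$ on $V$. This is the asserted Gaussian law.

For the moderate deviations, note that $a_N^{-2}\log\E_Pe^{a_N\langle\xi,X\rangle}\to|\xi|^2/(2q)$ for $\xi\in V$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, under $P$ the vector $z=X/a_N$ satisfies a large deviation principle with speed $a_N^2$ and rate $q|z|^2/2$. Uniformly for bounded $z$,
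\[
a_N^{-2}\log\frac{d\mu_N}{dP}=\frac\beta2\langle z,Bz\rangle+o(1).
\]
This gives the lower bound for open sets and the upper bound for compact sets under $\mu_N$. Since $|X|^2\le ND_N(m)$, the bound \eqref{dom} and Lemma \ref{lem:law} show that $\E_{\mu_N}e^{(1-\theta)|X|^2/2}$ is bounded. This is exponential tightness, and the full principle follows.

(3) Suppose $X$ is tight. Then $\mu_N(|X|\le R)\ge\frac12$ for some $R$, and so $Z_N\le2e^{CR^2}$ is bounded. If $\beta>\beta_c$, then $\min F<0$, and \eqref{rough} shows that $Z_N$ grows exponentially, a contradiction. If $\beta=\beta_c=q/\lambda$, then Fatou's lemma gives $\liminf Z_N\ge\E e^{\frac\beta2\langle G,BG\rangle}=\infty$, again a contradiction.

If $\beta=\beta_c<q/\lambda$, Lemma \ref{lem:betac} provides a phase $x^*\ne\bar u$. It is an interior point with $F(x^*)=0$ and vanishing gradient. By \eqref{R}, $NF_N$ is bounded on the ball of radius $N^{-1/2}$ around $x^*$. This ball contains of order $N^{s(q-1)/2}$ possible values of $m$. By \eqref{stirling} and the boundedness of $Z_N$, its probability is bounded away from zero. This contradicts the tightness of $X$.
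\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phases}]
Part (1) follows from Lemmas \ref{lem:shape} and \ref{lem:order} and Proposition \ref{prop:normal}. For $\beta<\beta_c$ we have $F\ge(1-\beta/\beta_c)D$, so $0$ is the only minimizer and has type $1$. For $\beta>\beta_c$, all minimizers are positive.

(4) For $q=2$ we have $\beta_c=2/\lambda$ and $t_*=0$, so Lemma \ref{lem:large} shows that no $\beta>\beta_c$ lies in $E$. At $\beta_c$,
\[
f(t)\ge\sum_k\gamma_k\big(J(t_k)-t_k^2\big)\ge\tfrac16\sum_k\gamma_kt_k^4,
\]
and $L(0)$ is singular. Hence $0$ is the only minimizer, and its type is $2$.

(3) The first two assertions follow from Lemma \ref{lem:betac}, since $L(0)=qI_s-\beta_cB$ is positive definite. Suppose $\beta_c=\zeta_q/\lambda$, and let $t$ be a positive minimizer at $\beta_c$. Then
\[
0=f(t)\ge\sum_k\gamma_k\big(J(t_k)-\zeta_qt_k^2/2\big).
\]
So $t=t_*\one_s$ by Lemma \ref{lem:one}(1), and \eqref{MF} shows that $A\gamma$ is constant. Conversely, if $A\gamma$ is constant, then $(\sqrt{\gamma_k})_k$ is a positive eigenvector of $B$, so $A\gamma=\lambda\one_s$. Then $f_\beta(t_*\one_s)=(\zeta_q-\beta\lambda)t_*^2/2$, which gives $\beta_c\le\zeta_q/\lambda$.

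To approach the value $q$, take $A=bb^T$ with $b_k=2^k$, and $\gamma_k$ proportional to $4^{-k}$. Then $\gamma_kb_k^2=\lambda/s$ for all $k$. For $y\ge0$, the function $J^*(y)=\max_{0\le y'\le1}(yy'-J(y'))$ is at most $y$, and it equals $y^2/(2q)+O(y^3)$ near $0$. So
\[
J^*(y)\le\frac{y^2}2\Big(\frac1q+C\min(y,1/y)\Big),
\]
with $C$ depending only on $q$. Since $\sum_k\min(b_kh,1/(b_kh))\le4$ for all $h>0$, we obtain
\[
f(t)=\min_{h\ge0}\Big[\frac{h^2}{2\beta}+\sum_k\gamma_k\big(J(t_k)-hb_kt_k\big)\Big]\ge\inf_{h\ge0}\frac{h^2}2\Big[\frac1\beta-\lambda\Big(\frac1q+\frac{4C}s\Big)\Big].
\]
Thus $\beta_c\lambda\ge(1/q+4C/s)^{-1}$, which tends to $q$ as $s\to\infty$. Adding $\epsilon\Gamma^{-1}$ makes $A$ positive definite. This increases $\lambda$, and by Lemma \ref{lem:one}(3) it increases $1/\beta_c$ by at most $\epsilon/\zeta_q$. Letting $\epsilon\to0$ proves the last assertion.

(2) By (4) we may assume $q\ge3$. We have seen that $\min E=\beta_c$, and the upper bound on $E$ is Lemma \ref{lem:large}. Let $\bar t(\beta)$ be the largest minimizer of $f_\beta$. By Lemma \ref{lem:order} it is nondecreasing, so it is differentiable at almost every $\beta$. Let $\beta>\beta_c$ be a point of differentiability.

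A second minimizer $t<\bar t(\beta)$ would give $\bar t(\beta')\le t$ for all $\beta'<\beta$, contradicting continuity at $\beta$. Differentiating \eqref{MF} gives
\[
L(\bar t)\,\Gamma^{1/2}\frac{d\bar t}{d\beta}=B\,\Gamma^{1/2}\bar t>0 .
\]
The scalar product with $v>0$ shows that $L(\bar t)v\ne0$. So $L(\bar t)$ is positive definite, and $\beta\notin E$. Hence $E$ has Lebesgue measure zero.

Finally, we use Wilkie's theorem \cite{Wil}: a subset of $\R$ defined by a first order formula in $+,\cdot,<,\exp$ and real constants is a finite union of points and intervals. The set $E$ is of this kind, being the set of $\beta$ for which $f_\beta$ has two minimizers or a minimizer with $\det L(t)=0$. As $E$ is a null set, it is finite.
\end{proof}

We prove Theorem \ref{thm:exc} first, since Theorem \ref{thm:low} uses the same computation.

\begin{proof}[Proof of Theorem \ref{thm:exc}]
Outside the $\epsilon$-balls around the finitely many phases, $F$ exceeds $\min F$ by a positive constant. By \eqref{rough} and the uniform convergence $F_N\to F$, this region has exponentially small probability.

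Fix a phase $x^*=x(t,c)$. Since $F$ is a quadratic polynomial in $\gamma$, assumption \eqref{R} gives
\[
N(F_N-F)=\sum_k\delta_k\,\partial_{\gamma_k}F+O(1/N),
\]
uniformly on $\Delta^s$. By \eqref{crit},
\[
\partial_{\gamma_k}F(x^*)=\Ent(x^*_k)-\sum_{c'}\big(x^*_{k,c'}-\tfrac1q\big)\log(qx^*_{k,c'})=\frac1q\sum_{c'}\log(qx^*_{k,c'}).
\]
So on the ball around $x^*$, \eqref{stirling} takes the form
\begin{equation}\label{local}
\mu_N(m=x)=C_N\,\rho_N(x)\prod_{k,c'}(qx^*_{k,c'})^{-1/2-\delta_k/q}\;e^{-N(F(x)-F(x^*))}.
\end{equation}
Here $C_N$ does not depend on the phase, the functions $\rho_N$ are uniformly bounded, and $\rho_N(x)\to1$ as $N\to\infty$ and $x\to x^*$.

The possible values of $m$ belong to a lattice in $\bar u+V$ whose fundamental cell has diameter $O(1/N)$. We replace each term of a sum over this lattice by its average over the corresponding cell. Within a cell, $NF$ varies by $O(|x-x^*|+1/N)$, because the gradient of $F$ vanishes at $x^*$. With the notation of Proposition \ref{prop:normal}, we change to the variables
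\[
y=N^{1/(2r)}\eta\in\R,\qquad \xi=\sqrt N\,\big(z-z_*(\eta)\big)\in V'.
\]
They vary by $O(N^{-1/2})$ within a cell. The Jacobian of this substitution is $N^{-1/(2r)}$ times a factor that does not depend on the phase.

By \eqref{split}, for fixed $(y,\xi)$ the quantity $N(F(x)-F(x^*))$ converges to $ay^{2r}+\frac12\langle\xi,H'\xi\rangle$. If $\epsilon$ is small, it is at least half of this limit throughout the ball. So dominated convergence in \eqref{local} gives, for every bounded continuous $\varphi$,
\begin{multline*}
\E_{\mu_N}\big[\varphi(y,\xi);\,|m-x^*|<\epsilon\big]\\
=C_N'\,N^{-1/(2r)}\prod_{k,c'}(qx^*_{k,c'})^{-1/2-\delta_k/q}\Big(\int_{\R\times V'}\varphi(y,\xi)\,e^{-ay^{2r}-\frac12\langle\xi,H'\xi\rangle}\,dy\,d\xi+o(1)\Big),
\end{multline*}
where $C_N'$ does not depend on the phase. The choice $\varphi=1$ gives the weights. For general $\varphi$ we see that, conditionally, $(y,\xi)$ converges in law to an independent pair, consisting of $Y$ and a centered Gaussian vector on $V'$ with covariance $(H')^{-1}$. Now
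\[
\Gamma^{1/2}(m-x^*)=N^{-1/(2r)}\,y\;v\otimes\varepsilon_c+N^{-1/2}\xi+O(N^{-1/r}y^2).
\]
If $r\ge2$, the first term dominates, which is the claim. If $r=1$, then $2a$ is the eigenvalue of $H$ at $v\otimes\varepsilon_c$. So $\sqrt N\,\Gamma^{1/2}(m-x^*)$ is asymptotically centered Gaussian, and its covariance is the inverse of $H$ on $V$, namely $\Sigma(t,c)$. Since $\mathcal S/N\to\Gamma$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
The Jacobian matrix of \eqref{MF} at $t$ is $\Gamma^{-1/2}L(t)\Gamma^{1/2}$, which is invertible. The assertions about $t^N$ thus follow from the implicit function theorem. As before, $m$ concentrates on the $q$ balls around the phases, and by symmetry these have equal probability.

The point $x^N=x(t^N,c)$ is a critical point of $F_N$ on $\bar u+V$, and $F_N\to F$ in $C^3$ near $x(t,c)$. With $z=\Gamma^{1/2}(x-x^N)$, it follows that
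\[
F_N(x)-F_N(x^N)=\tfrac12\langle z,Hz\rangle\big(1+o(1)+O(|z|)\big),
\]
where $H$ is positive definite on $V$. We insert this into \eqref{stirling} and pass from the sum to an integral in the variable $\sqrt N z$, as in the preceding proof. This gives the conditional limit $\mathcal N(0,\Sigma(t,c))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
Put $\iota=0$ if $0$ is to be a minimizer, and $\iota=1$ otherwise. Choose a smooth function $\phi_0$ on $[0,\infty)$ such that
\begin{itemize}
\item $\phi_0(h)=\iota+h^2$ near $0$, and $\phi_0(h)=h^2$ for $h\ge n+1$;
\item $\phi_0(h)=(h-i)^{2r_i}$ near $i$, for $i=1,\dots,n$;
\item $\phi_0(h)>0$ for all $h>0$ other than $1,\dots,n$.
\end{itemize}
We apply Lemma \ref{lem:dense} with $p=2\max_ir_i$ and $T=\log(n+1)$. For $\psi\in\mathcal X$ let
\[
\phi_\psi(h)=\iota+\int_0^hy\,\psi(\log y)\,dy .
\]
Then $\phi_0=\phi_{\psi_0}$ for a function $\psi_0\in\mathcal X$ that equals $2$ near $\pm\infty$. The conditions
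\begin{equation}\label{jets}
\phi_\psi^{(j)}(i)=0\qquad(1\le i\le n,\ 0\le j<2r_i)
\end{equation}
define a closed affine subspace of finite codimension containing $\psi_0$. So there are $\psi\in\mathcal C$ and $\pi\in\mathcal P$ such that $\psi-\pi$ satisfies \eqref{jets} and is as close to $\psi_0$ as we wish.

If it is close enough, then $\phi_{\psi-\pi}(h)\ge\iota+h^2/2$ near $0$, and $\phi_{\psi-\pi}(h)\ge h^2/2$ for $h\ge n+1$. Its derivative of order $2r_i$ is positive near $i$, and on the remaining compact set the function itself is positive. Passing from $\psi-\pi$ to $\psi$ leaves the function unchanged on $[0,n+1]$ and can only increase it elsewhere. Hence $\phi_\psi\ge0$. Its positive zeros are $1,\dots,n$, of orders $2r_1,\dots,2r_n$, and $0$ is a zero exactly when $\iota=0$.

Write $\psi=w_0-\sum_{k=1}^sw_kK_{\sigma_k}$, $b_k=e^{\sigma_k}$ and $G(y)=\int_0^yg$. Then
\[
\phi_\psi(h)=\iota+\psi(+\infty)\frac{h^2}2-\sum_{k=1}^s\frac{w_k}{b_k^2}\,G(b_kh).
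\]
Here $\psi(+\infty)>0$, and $s\ge1$ because $\phi_\psi'(1)=0$. Define
\[
W=\sum_k\frac{w_k}{b_k^2},\qquad\gamma_k=\frac{w_k}{Wb_k^2},\qquad\rho=\frac W{\psi(+\infty)},\qquad A=\rho\,bb^T+\Gamma^{-1}.
\]
The matrix $A$ is positive definite and has positive entries. For $t\in[0,1]^s$ and $h\ge0$ consider
\[
\Psi(t,h)=\frac{h^2}{2\rho}+\sum_k\gamma_k\Big(J(t_k)-\frac{t_k^2}2-hb_kt_k\Big).
\]
Minimizing over $h$ gives $f(t)$ at $\beta=1$. Minimizing over $t$ gives $(\phi_\psi(h)-\iota)/W$, attained only at $t_k=g(b_kh)$. In both cases the Hessian in the eliminated variables is positive definite. So the minimizers of $f$ correspond bijectively to those of $\phi_\psi$, and by \eqref{split} the types of the positive ones agree. The nonzero minimizers of $f$ are thus $t^{(i)}=(g(ib_k))_k$, of type $r_i$, and $0$ is a minimizer exactly when $\iota=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
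The large block will act as an external field on the small one. We tune this field to the critical end point of the one-block model \cite{BCC,GRW}, which is
\[
\kappa_0=\ell'(t_*/2)=\frac{4(q-1)}q,\qquad h_0=\ell(t_*/2)-\frac{\kappa_0t_*}2 .
\]
We have $h_0>0$, since $\ell$ is strictly concave on $[0,t_*/2]$. Use the parameters $\kappa=\beta\epsilon$ and $h=\beta\alpha(1-\epsilon)$ in a small fixed neighborhood of $(\kappa_0,h_0)$. Then $0<\alpha<1$ for small $\epsilon$, and
\[
\frac{\partial_1f}{1-\epsilon}=\ell(t_1)-\frac{\kappa(1-\epsilon)}\epsilon\,t_1-\frac{h\epsilon}{1-\epsilon}\,t_2,\qquad\frac{\partial_2f}\epsilon=\ell(t_2)-\kappa t_2-ht_1 .
\]
Fix $t_2\in[0,1]$. For small $\epsilon$, the first expression is negative for $t_1\in(0,t_*]$, because $\ell'\le q$ there. On $[t_*,1)$ it is convex and tends to $+\infty$. So $f(\cdot,t_2)$ has a unique minimizer $y=y(t_2,\kappa,h)>t_*$, and it is non-degenerate. It solves
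\[
y=1-\frac q{e^z+q-1},\qquad z=\frac{\kappa(1-\epsilon)}\epsilon\,y+\frac{h\epsilon}{1-\epsilon}\,t_2\ge\frac1{C\epsilon}.
\]
All $z$-derivatives of $q/(e^z+q-1)$ are $O(e^{-z})$, while the coefficients in $z$ and their derivatives are $O(1/\epsilon)$. Implicit differentiation therefore shows that $y\to1$ in $C^3$, as a function of $(t_2,\kappa,h)$, when $\epsilon\to0$.

The derivative of $t_2\mapsto f(y,t_2)$ is $\epsilon\Phi$, where $\Phi=\ell(t_2)-\kappa t_2-hy$. If $y$ is replaced by $1$, the system
\[
\Phi=\partial_{t_2}\Phi=\partial_{t_2}^2\Phi=0
\]
has the solution $(t_2,\kappa,h)=(t_*/2,\kappa_0,h_0)$, with Jacobian determinant $\pm\ell'''(t_*/2)\ne0$. So for small $\epsilon$ the actual system has a nearby solution $(\hat t_2,\kappa,h)$. Since $\ell'''\ge2$ on $[0,1)$, we also have $\partial_{t_2}^3\Phi>0$ on $[0,1)$. For these parameters $\Phi$ has the sign of $t_2-\hat t_2$, with a zero of order exactly three at $\hat t_2$. Hence $f$ has a unique minimizer, and by \eqref{split} its type is $2$. This minimizer is not $0$, so $\beta>\beta_c$. The remaining assertions follow from Theorems \ref{thm:phases}(2) and \ref{thm:exc}.
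\end{proof}

\begin{thebibliography}{99}
\bibitem{Agr} R.~Agrawal, \emph{Finite-sample concentration of the multinomial in relative entropy}, IEEE Trans. Inform. Theory 66 (2020), 6297--6302.
\bibitem{BCC} M.~Biskup, L.~Chayes and N.~Crawford, \emph{Mean-field driven first-order phase transitions in systems with long-range interactions}, J. Stat. Phys. 122 (2006), 1139--1193.
\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{EN} R.~S. Ellis and C.~M. Newman, \emph{Limit theorems for sums of dependent random variables occurring in statistical mechanics}, Z. Wahrsch. Verw. Gebiete 44 (1978), 117--139.
\bibitem{ENR} R.~S. Ellis, C.~M. Newman and J.~S. Rosen, \emph{Limit theorems for sums of dependent random variables occurring in statistical mechanics II}, Z. Wahrsch. Verw. Gebiete 51 (1980), 153--169.
\bibitem{EW} R.~S. Ellis and K.~Wang, \emph{Limit theorems for the empirical vector of the Curie--Weiss--Potts model}, Stochastic Process. Appl. 35 (1990), 59--79.
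\bibitem{FC} M.~Fedele and P.~Contucci, \emph{Scaling limits for multi-species statistical mechanics mean-field models}, J. Stat. Phys. 144 (2011), 1186--1205.
\bibitem{GRW} D.~Gandolfo, J.~Ruiz and M.~Wouts, \emph{Limit theorems and coexistence probabilities for the Curie--Weiss Potts model with an external field}, Stochastic Process. Appl. 120 (2010), 84--104.
\bibitem{GGHJM} C.~Giardin\`a, C.~Giberti, R.~van der Hofstad, G.~Janssen and N.~Maitra, \emph{Annealed Potts models on rank-1 inhomogeneous random graphs}, arXiv:2502.10553.
\bibitem{JLS} J.~Jalowy, M.~L\"owe and H.~Sambale, \emph{Fluctuations of the magnetization in the block Potts model}, J. Stat. Phys. 187 (2022). Numbering as in arXiv:2103.16421.
\bibitem{Kim} D.~Kim, \emph{Energy landscape of the two-component Curie--Weiss--Potts model with three spins}, arXiv:2112.05895.
\bibitem{KT} W.~Kirsch and G.~Toth, \emph{Limit theorems for multi-group Curie--Weiss models via the method of moments}, arXiv:2102.05903.
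\bibitem{KLS} H.~Kn\"opfel, M.~L\"owe and H.~Sambale, \emph{Large deviations, a phase transition, and logarithmic Sobolev inequalities in the block spin Potts model}, Electron. Commun. Probab. 26 (2021), paper no.~29.
\bibitem{KLSS} H.~Kn\"opfel, M.~L\"owe, K.~Schubert and A.~Sinulis, \emph{Fluctuation results for general block spin Ising models}, J. Stat. Phys. 178 (2020), 1175--1200.
\bibitem{Liu} Q.~Liu, \emph{Limit theorems for the bipartite Potts model}, J. Stat. Phys. 181 (2020), 2071--2093.
\bibitem{LS} M.~L\"owe and K.~Schubert, \emph{Fluctuations for block spin Ising models}, Electron. Commun. Probab. 23 (2018).
\bibitem{Top} D.~M. Topkis, \emph{Minimizing a submodular function on a lattice}, Oper. Res. 26 (1978), 305--321.
\bibitem{Wil} A.~J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.
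\end{thebibliography}

\end{document}
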